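\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Harnack's inequality for singular and degenerate fully nonlinear equations with data in $L^p$, $p<N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper proves Harnack's inequality, in every dimension $N\ge2$ and for every $\alpha>-1$, for the equation
\begin{equation}\label{eq}
F(x,\nabla u,D^2u)+h(x)\cdot\nabla u|\nabla u|^\alpha+V(x)|u|^\alpha u=f(x),
\end{equation}
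where $F$ is $|\nabla u|^\alpha$ times a uniformly elliptic operator. The data $f$ and $V$ are controlled only in $L^p$, for explicit exponents $p<N$. The threshold for $p$ is optimal whenever $\alpha$ lies outside an explicit subinterval of $(0,1)$.

D\'avila, Felmer and Quaas \cite{DFQ} treated the singular case $\alpha<0$ with $f\in L^N$. Birindelli and Demengel \cite{BD} reached the degenerate case $\alpha>0$, in the plane and with bounded data, and used it to construct eigenfunctions in unbounded domains. The restriction on the dimension has since been removed, see Imbert \cite{I}, Imbert and Silvestre \cite{IS} and, for more general degeneracies, \cite{HKV}. As regards integrability, the best result we know for $\alpha>0$ is that of Mooney \cite{Mo}:

\emph{Harnack's inequality holds for functions which solve a uniformly elliptic equation only where their gradient is large, if the drift and the right hand side are in $L^N$.}

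For $\alpha=0$ one can go below $N$ \cite{FS,E}, and the best exponent was conjectured by Pucci \cite{P}. His conjecture was proved in the plane in \cite{AIM} and for integer exponents in \cite{KT}. It was recently settled by Chen, Trudinger and Wang \cite{CTW} and by Hung and Wu \cite{HW}. These results do not apply when $\alpha>0$. The usual way to absorb $f$ is to add a corrector to the test function. For $p<N$ the gradient of the corrector is unbounded and may cancel that of the test function, and where this happens the equation gives no information.

We use a corrector whose gradient is forced to stay in a half space. To estimate it we prove a Hessian integral inequality with a weight which vanishes on the boundary of that half space (Proposition \ref{morse}). This gives a comparison principle in $L^1$, which an induction on scales makes pointwise.

The integrand, and the scheme that combines Morse inequalities with an obstacle problem, are those of \cite{CTW}. Morse theory was used earlier for the Burkholder function by Guerra \cite{G}. The weight is new: it comes from sliding paraboloids obliquely, an idea close to the parabolic maximum principle \cite{Ts}. The use of a cusp and the covering argument come from \cite{IS}.

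Three questions are not settled here. For small $\alpha>0$ a gap may remain between our sufficient exponent and our counterexamples. We do not treat the critical exponent itself. Finally, our condition on $h$ covers the bounded drifts of \cite{BD} but is stronger than Mooney's; the gain concerns $f$ and $V$.

\section{Assumptions on $F$}

Let $S$ be the space of symmetric $N\times N$ matrices, with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$. Fix $a>0$ and $K\ge1$. Our main hypothesis measures ellipticity through the trace, as in Pucci's conjecture.

\begin{itemize}
\item[(E)] For all $x$, $\xi\ne0$ and $X\in S$ there is $B\in S$ such that
$$F(x,\xi,X)=|\xi|^\alpha\tr(BX),\quad \lambda_N(B)\ge a,\quad \tr B\le (N-1+K)\lambda_N(B).$$
\end{itemize}
The operators of \cite{BD} satisfy
\begin{itemize}
\item[(H)] $|\xi|^\alpha\cM^-_{a,A}(X)\le F(x,\xi,X)\le|\xi|^\alpha\cM^+_{a,A}(X)$,
\end{itemize}
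where $\cM^\pm_{a,A}(X)$ are the maximum and the minimum of $\tr(BX)$ over $aI\le B\le AI$. Condition (H) implies (E) with $K=1+(N-1)(A/a-1)$, which is $A/a$ in the plane. No regularity in $x$ is needed.

The functions $h,V,f$ are continuous, but only their integral norms enter the estimates. Solutions are continuous viscosity solutions, and test functions are used only where their gradient is not zero.

The extremal operators for (E) are
$$\cP^+(X)=\tr X+(K-1)\lambda_1(X),\qquad \cP^-(X)=\tr X+(K-1)\lambda_N(X).$$
The operator $\cP^+$ is sublinear, $\cP^-(X)=-\cP^+(-X)$, and $\cP^+(X+Z)\ge\cP^+(X)+\tr Z$ for $Z\ge0$. Given continuous $b,g\ge0$, we call $U$ a \emph{subsolution with data} $(b,g)$ if, in the viscosity sense,
$$|\nabla U|^\alpha\big(\cP^+(D^2U)+b|\nabla U|\big)\ge-g .$$
A matrix $B$ as in (E) satisfies $(N-1+K)\tr(BX)\le \tr B\,\cP^+(X)$. So if $u$ solves (\ref{eq}), both $u$ and $-u$ are subsolutions with $b=C|h|$ and $g=C(|f|+|V||u|^{1+\alpha})$.

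\section{Main results}
\subsection{Harnack's inequality}

Put $\kappa=(N-1)/K$ and $q=N/(1+\kappa)\in[1,N)$. Define $p_0$ by
$$\frac N{p_0}=\min\{2+\alpha,\ 1+\kappa,\ 1+(1+\alpha)\kappa\}.$$
Let $p_1=p_0$ if $\alpha\le0$ or $\alpha\ge1/q$. For $0<\alpha<1/q$ let
$$\frac N{p_1}=\min\Big\{2+\alpha,\ 1+\kappa-\frac{N-1}{K+1}\Big(\frac1q-\alpha\Big)\Big\}.$$
In all cases $p_0\le p_1<N$. We only consider $p<N$, since larger exponents follow from H\"older's inequality, and we write
$$\gamma=\frac{2+\alpha-N/p}{1+\alpha}.$$

\begin{theo}[Harnack's inequality]\label{main}
Assume (E) and $p_1<p<N$. There are $\delta,C>0$, depending only on $N,\alpha,a,K,p$, with the following property. If $u\ge0$ solves (\ref{eq}) in $B_{4R}$ and
$$R^{\gamma(1+\alpha)}\big\||V|+|h|^{2+\alpha}\big\|_{L^p(B_{4R})}\le\delta,$$
then
\begin{equation}\label{loc}
\sup_{B_{R/2}}u\le C\Big(\inf_{B_R}u+R^\gamma\|f\|_{L^p(B_{4R})}^{\frac1{1+\alpha}}\Big).
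\end{equation}
Consequently, if $u\ge0$ solves (\ref{eq}) in a domain $\Omega$ and $\Omega'\subset\subset\Omega$, then
\begin{equation}\label{glob}
\sup_{\Omega'}u\le C'\Big(\inf_{\Omega'}u+\|f\|_{L^p(\Omega)}^{\frac1{1+\alpha}}\Big),
\end{equation}
where $C'$ depends also on $\Omega'$, $\Omega$ and a bound for $\||V|+|h|^{2+\alpha}\|_{L^p(\Omega)}$.
\end{theo}

\begin{theo}[Optimality]\label{sharp}
If $0<p<p_0$, then (\ref{glob}) fails for $F=|\xi|^\alpha\cP^-(X)$, $h=0$, $V=0$, $\Omega=B_1$ and $\Omega'=B_{1/2}$.
\end{theo}

Thus $p_0$ is the exact threshold for $\alpha\le0$ and for $\alpha\ge1/q$, in particular for every $\alpha\ge1$. In the planar setting of \cite{BD} the threshold is
$$\frac{2A}{A+(1+\alpha)a}\ \hbox{ for }\alpha\le0,\qquad \frac{2A}{A+a}\ \hbox{ for }\alpha\ge\frac{A+a}{2A}.$$

For $N\ge3$, condition (H) has its own critical exponent. Let $P\in[N/2,N)$ be the number $P_N(A/a)$ of \cite[Theorem 1.2]{CTW}, which is the threshold for the maximum principle when $\alpha=0$.

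\begin{theo}\label{box}
Let $N\ge3$ and $\alpha\ge1/P$. Under (H), the conclusions of Theorem \ref{main} hold for $P<p<N$, with $A$ in place of $K$ in the constants. If $P>N/2$ and $p<P$, then (\ref{glob}) fails for $F=|\xi|^\alpha\cM^-_{a,A}(X)$.
\end{theo}

\begin{cor}\label{cor}
Under the hypotheses of Theorem \ref{main} or \ref{box}:

(i) Solutions of (\ref{eq}) satisfy interior H\"older estimates in which $f$, $V$ and $|h|^{2+\alpha}$ appear only through their $L^p$ norms.

(ii) If $\Omega$ is bounded and $u\in C(\overline\Omega)$ satisfies $F(x,\nabla u,D^2u)\ge f$, then
$$\sup_\Omega u\le\sup_{\partial\Omega}u+C(\operatorname{diam}\Omega)^\gamma\|f^-\|_{L^p(\Omega)}^{\frac1{1+\alpha}}.$$
\end{cor}

\subsection{Eigenfunctions in unbounded domains}

The construction of eigenfunctions in \cite{BD} rests on a priori bounds for positive solutions of
\begin{equation}\label{eig}
F(x,\nabla\phi,D^2\phi)+h\cdot\nabla\phi|\nabla\phi|^\alpha+(V+\lambda)\phi^{1+\alpha}=0 .
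\end{equation}
These bounds now depend only on local $L^p$ norms.

\begin{prop}\label{eigen}
Under the hypotheses of Theorem \ref{main} or \ref{box}, let $\phi>0$ solve (\ref{eig}) in a domain $\Omega$, bounded or not, with $\phi(x_0)=1$. Suppose that
$$\Lambda=\sup_z\big\||V+\lambda|+|h|^{2+\alpha}\big\|_{L^p(\Omega\cap B_1(z))}<\infty .$$
Then $\phi$ has upper, positive lower and H\"older bounds on compact sets, in which $h,V,\lambda$ appear only through $\Lambda$. If $\Omega=\R^N$, then
$$|\log\phi(x)|\le C\big(1+\Lambda^{1/(2+\alpha-N/p)}\big)(1+|x-x_0|).$$
\end{prop}

\section{Known results}

Let $\sigma_d(Y)$ be the $d$-th elementary symmetric function of the eigenvalues of $Y$, and $s_d=\sigma_d/\binom Nd$. The G\aa rding cone $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$ is convex and contains the positive matrices. Moreover $\lambda_k>0$ in $\Gamma_k$ and $\sigma_k=0$ on $\partial\Gamma_k$.

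Let $m\in(1,N)$ be non-integer, and let $k$ be its integer part. For $t>0$ and $n\le N$ put
$$G_n(Y,t)=\sum_{d=0}^n\binom md s_d(Y-tI)\,t^{m-d}.$$
Since $\partial_ts_d(Y-tI)=-d\,s_{d-1}(Y-tI)$, the derivative telescopes:
\begin{equation}\label{der}
\partial_tG_n(Y,t)=(m-n)\binom mn t^{m-n-1}s_n(Y-tI).
\end{equation}
For $n\ge k$ the constant in front has the sign of $(-1)^{n-k}$. On $\overline\Gamma_k$ define
$$\Phi(Y)=G_N(Y,\lambda_k(Y)),$$
with $\Phi(Y)=0$ if $\lambda_k(Y)=0$. Note that $\Phi(\mu I)=\mu^m$. By (\ref{der}), $\Phi$ is a positive multiple of the function $Q_{N,k,m}$ of \cite{CTW}.

\begin{prop}[\cite{CTW}]\label{ctw}
(a) $\Phi$ is continuous on $\overline\Gamma_k$, $|\Phi(Y)|\le C|Y|^m$, and $\Phi\le C\sigma_k^{m/k}$.

(b) If $N\ge3$ and $m>P$, then $\Phi(Y)\le C\max\{\cM^-_{a,A}(Y),0\}^m$ on $\overline\Gamma_k$.

(c) If $N\ge3$ and $1<p<P$, there is no constant $C$ such that $\sup u\le C\|\min\{\cM^+_{a,A}(D^2u),0\}\|_{L^p(B_1)}$ for all smooth $u$ vanishing on $\partial B_1$.
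\end{prop}

Part (a) is contained in Propositions 3.2 and 4.2 of \cite{CTW}. Parts (b) and (c) are the matrix inequality and the optimality statement belonging to their Theorem 1.2. We use (b) and (c) only for Theorem \ref{box}.

\begin{prop}[Morse inequalities, \cite{Mi}]\label{milnor}
Let $\psi$ be smooth on $\R^N$, let $\psi^{-1}([-c,c])$ be compact, and let all critical points be nondegenerate with values in $(-c,c)$. Let $C_j$ be the number of those of index $j$, and $b_j$ the Betti numbers of the pair $(\{\psi\le c\},\{\psi\le-c\})$. Then $\sum_{j\le r}(-1)^{r-j}(C_j-b_j)\ge0$ for every $r$.
\end{prop}

\begin{prop}[\cite{CC}]\label{cc}
If $\chi$ is Lipschitz and $|\chi|\le M$, the problem $\cP^+(D^2\psi)=\chi$ in $B_1$, $\psi=0$ on $\partial B_1$, has a solution in $C^2(B_1)$. It satisfies $\|\psi\|_\infty\le C\|\chi\|_{L^N}$ and $\|\psi\|_{C^{1,\beta}(B_{1/2})}\le CM$ for some $\beta>0$.
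\end{prop}

\begin{prop}[Ink spots, \cite{IS}]\label{ink}
Let $E\subset E'\subset B_1$ be open, with $|E|\le(1-\delta_0)|B_1|$. Suppose that every ball $B\subset B_1$ with $|E\cap B|>(1-\delta_0)|B|$ is contained in $E'$. Then $|E|\le(1-c_N\delta_0)|E'|$.
\end{prop}

\section{Proofs of the main results}

\subsection{Proof of the bounds for eigenfunctions}

Assume Theorems \ref{main} and \ref{box} and Corollary \ref{cor}. Inequality (\ref{loc}) applies to $\phi$, with $f=0$, whenever $B_{4R}(z)\subset\Omega$ and $R\le c\min\{1,\Lambda^{-1/(2+\alpha-N/p)}\}$. A chain of such balls joining $x_0$ to $x$ gives the upper and lower bounds of Proposition \ref{eigen}. Corollary \ref{cor}(i) gives the H\"older bound. \qed

\subsection{A weighted Hessian inequality}

We work on the torus $\T=\R^N/\mathbb Z^N$. The next proposition is the main new step. For $\theta=0$ it is a periodic form of \cite[Proposition 3.2]{CTW}.

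\begin{prop}\label{morse}
Let $\theta\in[0,1]$, $\mu>0$ and $v\in C^{1,1}(\T)$. Suppose that
$$\ell:=1+\theta\,\partial_1v\ge0,\qquad Y:=\mu I-D^2v\in\overline\Gamma_k\quad\hbox{a.e.}$$
Then $\int_\T\ell\,\Phi(Y)\,dx\ge\mu^m$.
\end{prop}

\noindent\emph{Proof.} Mollify $v$, increase $\mu$ slightly and multiply $\theta$ by a factor slightly below $1$. Since $\overline\Gamma_k$ is convex and $\Phi$ is continuous, we may assume that $v$ is smooth, $\ell>0$ and $Y\in\Gamma_k$.

Fix $\tau\ne0$ and $y\in\R^N$. Because $\ell>0$, the relation
$$\psi=v(x)+\frac\tau2|z|^2,\qquad x=y+z-\theta\psi e_1,$$
defines a smooth function $\psi=\psi_y(z)$ on $\R^N$. It satisfies $\psi=\frac\tau2|z|^2+O(1)$ and
$$\ell(x)\nabla\psi(z)=\nabla v(x)+\tau z .$$
At a critical point we have $z=-\nabla v(x)/\tau$ and $\ell(x) D^2\psi(z)=\tau I+D^2v(x)$. Hence the critical points of $\psi_y$ correspond bijectively to the solutions of $T(x)=y$, where
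$$T(x)=x+\frac{\nabla v}\tau+\theta\Big(v+\frac{|\nabla v|^2}{2\tau}\Big)e_1 ,$$
and their index is that of $\tau I+D^2v(x)$. The Jacobian matrix of $T$ factors:
$$DT=(I+\theta\,e_1\otimes\nabla v)(I+\tau^{-1}D^2v),\qquad \det DT=\tau^{-N}\ell\det(\tau I+D^2v).$$
As $T-\mathrm{id}$ is periodic, $T$ induces a map of degree one on $\T$. Therefore
\begin{equation}\label{null}
\int_\T\ell\det(\tau I+D^2v)\,dx=\tau^N .
\end{equation}

For a.e.\ $y$ the critical points are nondegenerate, and we apply Proposition \ref{milnor} with $c$ large. For large $|z|$ the radial derivative of $\psi$ has the sign of $\tau$. So for $\tau>0$ the only nonzero Betti number is $b_0=1$, and for $\tau<0$ it is $b_N=1$. Since $k-1<N$,
$$\sum_{j\le k-1}(-1)^{k-1-j}C_j(y)\ge(-1)^{k-1}\mathbf 1_{\{\tau>0\}}.$$
Integrate over $y\in\T$ and use the area formula. Write $\tau=s-\mu$, so that $\tau I+D^2v=sI-Y$, and set
$$W_s(Y)=(-1)^{k-1}\det(sI-Y)\,\mathbf 1_{\{\lambda_k(Y)<s\}} .$$
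We obtain
\begin{equation}\label{ws}
\int_\T\ell\,W_s(Y)\,dx\ge(-1)^{k-1}\big((s-\mu)^+\big)^N=W_s(\mu I).
\end{equation}

Take $R>\max\{\mu,\sup\lambda_1(Y)\}$. By (\ref{der}) there is $c>0$ such that
$$\Phi(Y)=G_N(Y,R)+c\int_0^RW_s(Y)s^{m-N-1}\,ds ,$$
and the integrand vanishes for small $s$. Comparing coefficients in (\ref{null}) gives $\int\ell\,G_N(Y,R)\,dx=G_N(\mu I,R)$. With (\ref{ws}), this yields $\int\ell\,\Phi(Y)\,dx\ge\Phi(\mu I)=\mu^m$. \qed

Set $K_m=m(N-1)/(N-m)$, so that $K_m>K$ exactly when $m>q$. Let
$$\Gamma=\{Y\in\overline\Gamma_k:\ \tr Y+(K_m-1)\lambda_N(Y)\ge0\}.$$
This is a closed convex cone containing the nonnegative matrices. The following lemma corresponds to \cite[Section 6]{CTW}. We include a short proof because we need it also for $m\le N/2$.

\begin{lemme}\label{alg}
We have $\Phi\le0$ on $\partial\Gamma$. If $m>q$, then on $\Gamma$
$$|Y|\le C\tr Y,\qquad |Y|\le C\cP^-(Y),\qquad \Phi(Y)\le C\cP^-(Y)^m .$$
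\end{lemme}

\noindent\emph{Proof.} On $\Gamma$ we have $\tr Y\ge0$ and $\lambda_N\ge-C\tr Y$, so $|Y|\le C\tr Y$. If $K<K_m$, then $\cP^-(Y)\ge\frac{K_m-K}{K_m-1}\tr Y$. The three inequalities follow from this and Proposition \ref{ctw}(a), which also gives $\Phi\le0$ on $\partial\Gamma_k$. It remains to show that $Y\in\Gamma_k$ and $\Phi(Y)>0$ imply $\tr Y+(K_m-1)\lambda_N>0$.

By Rolle's theorem, $s_n(Y-tI)$ has real roots $z^n_1\ge\dots\ge z^n_n$, which interlace as $n$ varies. Their mean is $s_1=s_1(Y)$, and $z_k^n\ge z^k_k>0$ for $n\ge k$.

Let $n\ge k+2$. Then $G_n=G_{n-1}$ at $t=z^n_k$. This point lies in $[z^{n-1}_k,z^{n-1}_{k-1}]$ (with $z_0^{n-1}=\infty$), where $G_{n-1}$ is nonincreasing by (\ref{der}). Hence $G_n(Y,z^n_k)\le G_{n-1}(Y,z_k^{n-1})$. Writing $z_i=z_i^{k+1}$ and $t=z_k$, we get
$$\Phi(Y)\le G_{k+1}(Y,t).$$

Let $\epsilon_d$, $0\le d\le k$, be the normalized elementary symmetric functions of the nonnegative numbers $z_1-t,\dots,z_k-t$, and let $\epsilon_{-1}=\epsilon_{k+1}=0$. Put $\Pi(\nu)=\sum_{d=0}^k\binom\nu d\epsilon_dt^{\nu-d}$. For $d\le k+1$,
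$$(k+1)s_d(Y-tI)=(k+1-d)\epsilon_d+d(z_{k+1}-t)\epsilon_{d-1}.$$
Summing, we find
$$(k+1)G_{k+1}(Y,t)=(k+1-m)\Pi(m)+mz_{k+1}\Pi(m-1).$$
The coefficients $\binom{m-1}d$, $d\le k$, are positive, and $\epsilon_{d+1}\le\epsilon_1\epsilon_d$ by Newton's inequalities. Hence
$$\Pi(m)=\sum_{d=0}^k\binom{m-1}dt^{m-1-d}(t\epsilon_d+\epsilon_{d+1})\le(t+\epsilon_1)\Pi(m-1).$$
Since $t+\epsilon_1=s_1+(s_1-z_{k+1})/k$, we conclude that
\begin{equation}\label{red}
\Phi(Y)\le\Pi(m-1)\Big(s_1-(m-1)\frac{s_1-z_{k+1}}k\Big).
\end{equation}

Finally, for $n\ge3$ let $z=z^n_n$ and $z'=z^{n-1}_{n-1}$. We claim that
$$\frac{s_1-z'}{n-2}\ge\frac{s_1-z}{n-1}.$$
This is clear if $z'=z$. Otherwise the logarithmic derivative of $s_n(Y-tI)$ vanishes at $z'$, so
$$\frac1{z'-z}=\sum_{i<n}\frac1{z_i^n-z'}\ge\frac{(n-1)^2}{n(s_1-z')+z'-z},$$
which rearranges to the claim. Iterating gives $(s_1-z_{k+1})/k\ge(s_1-\lambda_N)/(N-1)$. The bracket in (\ref{red}) is therefore at most
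$$\frac{N-m}{N(N-1)}\big(\tr Y+(K_m-1)\lambda_N\big).$$
Since $\Pi(m-1)>0$, the lemma follows. \qed

From now on $p_1<p<N$, so that $0<\gamma<1$. We set
$$\theta=1\ \hbox{ if }\alpha>0,\qquad\theta=0\ \hbox{ if }\alpha\le0,\qquad r_\theta=\frac{N(K+\theta)}{N-1}.$$
By the definition of $p_1$, the inequality
\begin{equation}\label{choice}
\frac1p+\frac{(\theta/m-\alpha)^+}{r_\theta}<\frac1m
\end{equation}
holds for $m=q$. We fix a non-integer $m\in(q,N)$ for which it still holds.

The next lemma is needed only when $\alpha m<1$. The idea of passing through a quasilinear operator in divergence form comes from \cite{TW}.

\begin{lemme}\label{grad}
Let $v\in C^{1,1}(\T)$, $0<\mu\le1$, and $Y=\mu I-D^2v\in\Gamma$ a.e. Then $\xi=e_1+\nabla v$ satisfies $\|\xi\|_{L^{r_0}}\le C$. If $\xi_1\ge0$, then also $\|\xi_1\|_{L^{r_1}}\le C$.
\end{lemme}

\noindent\emph{Proof.} Since $\int\tr Y=N\mu$, we have $\int|D^2v|\le C$, and so $\|\xi\|_{L^1}\le C$. Put $B=I+(K-1)\xi\otimes\xi/|\xi|^2$. Then $\tr(BY)\ge\cP^-(Y)\ge c|Y|$, so a.e.
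$$\operatorname{div}(|\xi|^{K-1}\xi)=|\xi|^{K-1}\tr(BD^2v)\le|\xi|^{K-1}(C-c|D^2v|).$$
The left side has integral zero. So does its product with $\xi_1$, because $|\xi|^{K-1}\xi\cdot\nabla\xi_1=\partial_1|\xi|^{K+1}/(K+1)$. Therefore
$$\int\big|\nabla|\xi|^K\big|\le C\int|\xi|^{K-1}$$
and, when $\xi_1\ge0$,
$$\int|\nabla\xi_1^{K+1}|\le C\int\xi_1|\xi|^{K-1}|D^2v|\le C\int|\xi|^K.$$
By the Sobolev inequality, the first estimate gives $\|\xi\|^K_{r_0}\le\|\xi\|^K_K+C\|\xi\|_K^{K-1}$. Interpolating $L^K$ between $L^1$ and $L^{r_0}$ bounds $\|\xi\|_{r_0}$. The second estimate then gives $\|\xi_1\|^{K+1}_{r_1}\le\|\xi_1\|^{K+1}_{K+1}+C$, and we interpolate in the same way. \qed

\subsection{Proof of Harnack's inequality}

We call $U$ a \emph{regular subsolution} with datum $g$ if $U$ is Lipschitz and locally semiconvex, $g\ge0$ is continuous, and
$$|\nabla U|^\alpha\cP^+(D^2U)\ge-g\quad\hbox{a.e.\ on }\{\nabla U\ne0\}.$$
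We use the following scaling rule repeatedly. Replacing $U$ by $(U(z+rx)-t)/L$ multiplies the $L^p$ norm of $g$ by $(r^\gamma/L)^{1+\alpha}$. If there is a drift $b$, it multiplies the $L^p$ norm of $b^{2+\alpha}$ by $r^{\gamma(1+\alpha)}$.

\begin{lemme}[Comparison in $L^1$]\label{L1}
Let $D\subset B_3$ be open, $U$ a regular subsolution in $D$, and $\varphi\in C^2(D)$. Suppose that $\{U>\varphi\}\subset\subset D$ and that on this set
$$\partial_1\varphi\ge1/M,\qquad|\nabla\varphi|\le M,\qquad\cP^+(D^2\varphi)\le-1/M .$$
Then $\min\{1,\int_D(U-\varphi)^+\}\le C(M)\|g\|_{L^p(D)}$.
\end{lemme}

\noindent\emph{Proof.} After a dilation and a multiplication by a constant, we may assume that $D\subset B_{1/2}$ and that $\partial_1\varphi\ge2$ and $\cP^+(D^2\varphi)\le-1$ on $\{U>\varphi\}$. Extend $w=(U-\varphi)^+$ and $g$ by zero to $\T$. Then $w$ is Lipschitz and semiconvex, and we may assume $w\not\equiv0$. Put
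$$\mu=c_0\min\Big\{1,\int w\Big\},$$
where $c_0$ is a small constant with $\cP^+(c_0I)\le1$.

\medskip\noindent\emph{The corrector.} Let $\mathcal S$ be the set of $v\in C(\T)$ such that $v\ge w$ and, in the sense of distributions,
$$\mu I-D^2v\in\Gamma,\qquad 1+\theta\partial_1v\ge0 .$$
It contains the large constants, is convex, and is closed under uniform limits. The cone $\Gamma$ is an intersection of half spaces $\{\tr(BY)\ge0\}$ with $B>0$. So the first constraint says that $v-\mu|x|^2/2$ is superharmonic for a family of elliptic operators with constant coefficients. The second says that $x_1+\theta v$ is nondecreasing in $x_1$. Both constraints are thus local, translation invariant and stable under minima.

Let $v=\inf\mathcal S$. If $\tilde v\in\mathcal S$, then $\tilde v(\cdot+y)+\operatorname{Lip}(w)|y|\in\mathcal S$. Hence $v$ is Lipschitz, and $v\in\mathcal S$ by Dini's theorem. Next, $\frac12(v(\cdot+y)+v(\cdot-y))+C_w|y|^2\in\mathcal S$, where $C_w$ is a semiconvexity constant of $w$. So $v$ is semiconvex. Since $\Delta v\le N\mu$, it follows that $v\in C^{1,1}(\T)$.

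The Green function of $\T$ is bounded below, so $\Delta v\le N\mu$ also gives
\begin{equation}\label{green}
\min v\ge\int v-C\mu .
\end{equation}
As $\int v\ge\int w$, we have $v>0$ if $c_0$ is small. The contact set $\{v=w\}$ therefore lies in $\{U>\varphi\}$. Let $\ell$ and $Y$ be as in Proposition \ref{morse}.

\medskip\noindent\emph{Off the contact set.} Let $v(x_0)>w(x_0)$, with $v$ twice differentiable at $x_0$. Suppose that $\ell(x_0)>0$ and that $Y(x_0)$ is interior to $\Gamma$. Let $Q$ be the Taylor polynomial of $v$ at $x_0$ plus $\varepsilon(|x-x_0|^2-\rho^2/2)$. For $\varepsilon$ small and then $\rho$ small, $Q$ satisfies both constraints and $Q>w$ in $B_\rho(x_0)$, while $Q>v$ near $\partial B_\rho(x_0)$. Replacing $v$ by $\min\{v,Q\}$ in this ball gives a smaller element of $\mathcal S$, which is impossible. So $\ell=0$ or $Y\in\partial\Gamma$ at $x_0$. By Lemma \ref{alg}, $\ell\,\Phi(Y)\le0$ a.e.\ on $\{v>w\}$.

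\medskip\noindent\emph{On the contact set.} At a.e.\ contact point we have $\nabla U=\nabla\varphi+\nabla v$ and $D^2U\le D^2\varphi+D^2v$. Moreover $D^2\varphi+D^2v=0$ a.e.\ on $\{\nabla\varphi+\nabla v=0\}$, a set which is empty here if $\alpha>0$. Hence a.e.\ on the contact set
$$-g|\nabla U|^{-\alpha}\le\cP^+(D^2\varphi+D^2v)\le-1+\cP^+(\mu I)-\cP^-(Y)\le-\cP^-(Y).$$
By Lemma \ref{alg}, $\Phi(Y)\le Cg^m|\nabla U|^{-\alpha m}$ there.

If $\alpha>0$, then $|\nabla U|\ge2+\partial_1v=1+\ell$, and we put $\Xi=\ell$. If $\alpha\le0$, then $\ell=1$ and $|\nabla U|\le C(1+\Xi)$ with $\Xi=|e_1+\nabla v|$. In both cases Proposition \ref{morse} gives
\begin{equation}\label{key}
\mu^m\le\int_\T\ell\,\Phi(Y)\le C\int_\T g^m(1+\Xi)^{(\theta-\alpha m)^+}.
\end{equation}
By Lemma \ref{grad}, $\|\Xi\|_{L^{r_\theta}}\le C$. H\"older's inequality and (\ref{choice}) bound the right side by $C\|g\|_{L^p}^m$. \qed

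We now pass from measure to pointwise information.

\begin{lemme}\label{point}
There are $\delta_1,\delta_2\in(0,1)$ with the following property. If $U\le1$ is a regular subsolution in $B_1$ with $|\{U>0\}|\le\delta_1|B_1|$ and $\|g\|_{L^p(B_1)}\le\delta_2$, then $U(0)\le1/2$.
\end{lemme}

\noindent\emph{Proof.} The statement is obvious if $\operatorname{Lip}(U)\le1/2$. We assume it for Lipschitz constants at most $\Lambda/2$ and prove it for constants at most $\Lambda$. No constant below depends on $\Lambda$. Suppose that $U(0)>1/2$, and let $E=\{U>0\}$ and $\varepsilon=1/100$.

\medskip\noindent\emph{Step 1: a contact point with nonzero slope.} By the weak type maximal inequality there is $y$ with $|y|^\gamma<1/8$ such that
$$|E\cap B_r(y)|\le C\delta_1|B_r|\quad\hbox{for all }r>0 .$$
For $\delta_1$ small this forces $y\notin E$, since $E$ is open. The function $U-2|x-y|^\gamma$ exceeds $1/4$ at $0$. It is nonpositive at $y$ and for $|x-y|\ge1/2$. So it attains its maximum at a point $z$ with $0<d=|z-y|<1/2$ and $U(z)>1/4$. Rotate so that $z-y=de_1$, and set
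$$\tilde U(x)=\frac{U(z+dx/5)-U(z)}L,\qquad L=\frac{2\gamma}{25}d^\gamma,\qquad x\in B_1.$$
Concavity of $t^{\gamma/2}$ gives
\begin{equation}\label{touch}
\tilde U(0)=0,\qquad\tilde U(x)\le5x_1+|x|^2 .
\end{equation}
The datum of $\tilde U$ has norm at most $C\delta_2$, and $\operatorname{Lip}(\tilde U)\le C\Lambda$. Since $3L<1/4$, the set $\{\tilde U>-3\}$ corresponds to a subset of $E\cap B_{2d}(y)$. Hence $|\{\tilde U>-3\}|\le C\delta_1$.

\medskip\noindent\emph{Step 2: the induction hypothesis.} Let $U_2(x)=\frac34+\tilde U(\rho x)/\varepsilon$. Fix $\rho\le\varepsilon/24$ so small that $\operatorname{Lip}(U_2)\le\Lambda/2$ and that the datum of $U_2$ has norm at most $\delta_2$. This is possible because $\gamma>0$, and $\rho$ does not depend on $\delta_1,\delta_2$. By (\ref{touch}), $U_2\le1$ in $B_1$. As $U_2(0)>1/2$, the induction hypothesis gives
\begin{equation}\label{fat}
|\{\tilde U>-\varepsilon\}\cap B_\rho|>\delta_1|B_\rho| .
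\end{equation}

\medskip\noindent\emph{Step 3: comparison.} Let $\chi=\min\{1,(\tilde U+3)^+\}$, and let $\psi$ solve
$$\cP^+(D^2\psi)=-(1+\cP^+(4I))\chi\ \hbox{ in }B_1,\qquad\psi=0\ \hbox{ on }\partial B_1 .$$
We have $\|\chi\|_{L^N}\le C\delta_1^{1/N}$. By Proposition \ref{cc} and interpolation, we can fix $\delta_1$ so that $|\psi|+|\nabla\psi|\le\varepsilon$ in $B_{1/2}$. In $D=B_{1/2}$ put
$$\varphi=5x_1+2|x|^2+\psi-4\varepsilon .$$
By (\ref{touch}), $\{\tilde U>\varphi\}\subset B_{1/4}$. On this set $\partial_1\varphi\ge3$, $|\nabla\varphi|\le7$ and $\tilde U>\varphi\ge-2$. So $\chi=1$ there, and $\cP^+(D^2\varphi)\le-1$.

In $B_\rho$ we have $\varphi\le-2\varepsilon$, so $\tilde U-\varphi\ge\varepsilon$ on the set in (\ref{fat}). Lemma \ref{L1} gives $\varepsilon\delta_1|B_\rho|\le C\delta_2$. This is a contradiction once $\delta_2$ is fixed small enough. \qed

\begin{prop}[Growth lemma]\label{growth}
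There are $\delta_0,\delta_3,c\in(0,1)$ with the following property. Let $U\le1$ be continuous in $B_4$ and a subsolution in $\{U>0\}$ with data $(b,g)$, where $b,g\in C(B_4)$. If
$$\|g+b^{2+\alpha}\|_{L^p(B_4)}\le\delta_3,\qquad|\{U>0\}\cap B_1|\le\delta_0|B_1|,$$
then $U\le1-c$ in $B_1$.
\end{prop}

\noindent\emph{Proof.} Suppose first that $b=0$ and that $U$ is a regular subsolution in $B_3$. Lemma \ref{point}, applied in the balls $B_{1/2}(z)$ with $|z|\le1/2$, gives $U\le1/2$ in $\overline B_{1/2}$.

Now let $1/2\le|z|\le1$, and rotate so that $z=|z|e_1$. Put $\eta=x_1+8(x_2^2+\dots+x_N^2)$ and
$$D=\{x_1>0,\ \eta<2\},\qquad\varphi=1-\tfrac12\big(e^{-\beta\eta}-e^{-3\beta/2}\big),$$
where $\beta=1+\cP^+(16I)$. Then $\partial_1\varphi\ge1/M$, $|\nabla\varphi|\le M$ and $\cP^+(D^2\varphi)\le-1/M$ in $D$ for some constant $M$. On the flat part of $\partial D$ we have $\varphi>1/2\ge U$, and on the curved part $\varphi>1\ge U$.

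In $B_{1/8}(z)\subset D$ we have $\eta\le5/4$, hence $\varphi\le1-2c_1$ for some $c_1>0$. Lemma \ref{L1} gives
$$c_1\,|\{U>1-c_1\}\cap B_{1/8}(z)|\le C\delta_3 .$$
For $\delta_3$ small, Lemma \ref{point} applies to $(U(z+x/8)-1+c_1)/c_1$ and yields $U(z)\le1-c_1/2$.

In the general case let $W=(e^{U^+}-1)/(e-1)$. A test function touching $W$ from above with nonzero gradient can do so only where $U>0$. Since
$$bt\le t^2+b^{2+\alpha}t^{-\alpha}\ \ (t>0),\qquad \cP^+(X+\xi\otimes\xi)\ge\cP^+(X)+|\xi|^2,$$
$W$ is a subsolution in $B_4$ with data $(0,g')$, where $g'=C(g+b^{2+\alpha})$. Its sup-convolutions $W^\varepsilon$ are regular subsolutions in $B_3$, with datum $\max_{|y-x|\le\sqrt\varepsilon}g'(y)$. Both they and their data converge uniformly on $B_3$, to $W$ and to $g'$. Given $t>0$, the first case applies to $W^\varepsilon-t$ for $\varepsilon$ small. Letting $t\to0$ we get $W\le1-c_1/2$ in $B_1$, and the conclusion follows. \qed

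\noindent\emph{Proof of Theorem \ref{main}.} The rest of the argument is classical. By scaling we may assume that $R=1$, that $\inf_{B_1}u\le1$, and that $f$, $V$, $|h|^{2+\alpha}$ have small norms in $L^p(B_4)$. We must bound $u$ in $B_{1/2}$.

\medskip\noindent\textbf{Claim 1.} \emph{There is $\varepsilon>0$ such that $|\{u>t\}\cap B_1|\le Ct^{-\varepsilon}$ for all $t>0$.}

Let $B=B_r(z)\subset B_1$ and $t\ge1$, and put $U=1-u(z+rx)/t$. Where $U>0$ we have $u<t$, so the data of $U$ are as small as Proposition \ref{growth} requires. Thus $|\{u>t\}\cap B|>(1-\delta_0)|B|$ implies $u\ge ct$ in $B$.

Let $E_j=\{u>(2/c)^j\}\cap B_1$. Since $\inf_{B_1}u\le1$, Proposition \ref{ink} applies to $E_{j+1}\subset E_j$ for every $j\ge0$. This proves the claim.

\medskip\noindent\textbf{Claim 2.} \emph{With $\beta=N/\varepsilon$, we have $(1-|x|)^\beta u(x)\le C$ in $B_1$.}

Let the maximum be attained at $z$, and put $d=1-|z|$ and $H=u(z)$. We may assume $H\ge1$. For a small constant $\rho$ we have $u\le(1+c/4)H$ in $B_{4\rho d}(z)$. The function
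$$U(x)=\frac{u(z+\rho dx)-H/2}{(1/2+c/4)H}$$
is at most $1$ in $B_4$ and has small data, and $U(0)>1-c$. By Proposition \ref{growth},
$$|\{u>H/2\}\cap B_{\rho d}(z)|>\delta_0|B_{\rho d}| .$$
Claim 1 gives $d^N\le CH^{-\varepsilon}$, which is Claim 2.

\medskip This proves (\ref{loc}). Since $\gamma>0$, the smallness condition holds for $R$ small, and (\ref{glob}) follows by a chain of balls. \qed

\noindent\emph{Proof of the first part of Theorem \ref{box}.} Replace $\cP^\pm$ by $\cM^\pm_{1,A/a}$. Take a non-integer $m\in(P,p)$, $\theta=1$ and $\Gamma=\overline\Gamma_k$. Proposition \ref{ctw}(a),(b) gives the two bounds on $\Phi$ used in Lemma \ref{L1}. Since $\alpha m\ge1$, the exponent $(\theta-\alpha m)^+$ in (\ref{key}) is zero, and Lemma \ref{grad} is not needed.

The remaining steps use only two facts: that $0<\gamma<1$, and that $\cP^+$ is sublinear, invariant under rotations and uniformly elliptic with lower constant $1$. Both still hold. \qed

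\noindent\emph{Proof of Corollary \ref{cor}.} For (i), regard $f-V|u|^\alpha u$ as the right hand side. Apply (\ref{loc}) to $u-\inf_{B_{4R}}u$ and to $\sup_{B_{4R}}u-u$, and use \cite[Lemma 8.23]{GT}.

For (ii), rescale so that $\Omega\subset B_{\delta_0}$. Let $t>\sup_{\partial\Omega}u$, and suppose that $L=\sup_\Omega u-t>0$. Extend $U=(u-t)^+/L$ by zero. It is a subsolution in $\{U>0\}$, with $b=0$ and with $g$ equal to $CL^{-1-\alpha}f^-$ times a cutoff function. Since $\max U=1$, Proposition \ref{growth} forces $CL^{-1-\alpha}\|f^-\|_{L^p}>\delta_3$. \qed

\subsection{Proofs of optimality}

\noindent\emph{Proof of Theorem \ref{sharp}.} We construct $u_\varepsilon\ge0$ of class $C^2$ in $B_1$ such that $u_\varepsilon(0)\to0$ and $\sup_{B_{1/2}}u_\varepsilon\ge1/8$, while $f_\varepsilon=|\nabla u_\varepsilon|^\alpha\cP^-(D^2u_\varepsilon)$ is continuous and tends to zero in $L^p$. Note that $\cP^-(D^2u)=0$ when $u$ is radial and $u'(r)=r^{-\kappa}$; this is Pucci's example \cite{P}. If $p<p_0$, one of the following two cases occurs.

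\medskip\noindent\emph{Case 1: $N/p>1+(1+\alpha)\min\{1,\kappa\}$.} Let $\omega>0$ be smooth on $(0,\infty)$ and equal to $t^{-\kappa}$ for $t\ge1$. Near $0$ let $\omega(t)=t^n$, with $n$ odd and $n(1+\alpha)>1$. Put
$$u_\varepsilon(x)=c_\varepsilon\int_0^{|x|}\omega(t/\varepsilon)\,dt,$$
with $c_\varepsilon$ chosen so that $u_\varepsilon=1$ for $|x|=1/2$. Then $c_\varepsilon\le C\varepsilon^{-\min\{1,\kappa\}}$. The function $f_\varepsilon$ is continuous, vanishes outside $B_\varepsilon$, and is bounded by $Cc_\varepsilon^{1+\alpha}/\varepsilon$. Hence
$$\|f_\varepsilon\|_{L^p}\le C\varepsilon^{N/p-1-(1+\alpha)\min\{1,\kappa\}}\to0 .$$

\medskip\noindent\emph{Case 2: $\alpha>0$ and $N/p>1+\kappa$.} We use an assemblage of coated balls, so small that they barely change the gradient. Let $\omega$ be smooth, constant on $[0,\varepsilon]$, equal to $t^{-1-\kappa}$ on $[2\varepsilon,1-\varepsilon]$ and equal to $1$ on $[1-\varepsilon/2,\infty)$. We can arrange that $|\omega|+t|\omega'|$ is at most $C\varepsilon^{-1-\kappa}$ on $[0,2\varepsilon]$ and at most $C$ on $[1-\varepsilon,1]$. The function
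$$w(x)=-\int_{|x|}^\infty t(\omega(t)-1)\,dt$$
is smooth and supported in $B_1$, and $\cP^-(I+D^2w)=0$ for $2\varepsilon\le|x|\le1-\varepsilon$.

Choose finitely many disjoint balls $B_{r_i}(z_i)\subset B_1$ which cover $B_1$ up to measure $\varepsilon$, and set
$$u_\varepsilon=\varepsilon+\frac{|x|^2}2+\sum_ir_i^2\,w\Big(\frac{x-z_i}{r_i}\Big).$$
If the radii are small enough, the sum has $C^1$ norm at most $\varepsilon$. Then $u_\varepsilon\ge|x|^2/2$, $u_\varepsilon(0)\le2\varepsilon$ and $|\nabla u_\varepsilon|\le2$. Therefore
$$\int_{B_1}|f_\varepsilon|^p\le C\big(\varepsilon+\varepsilon^{N-p(1+\kappa)}\big)\to0 ,$$
which completes the proof. \qed

\noindent\emph{Proof of the second part of Theorem \ref{box}.} By H\"older's inequality we may assume $N/2<p<P$. Write $\cM^\pm=\cM^\pm_{1,A/a}$. For smooth $g\ge0$ on $\T$, the cell problem
$$\cM^+(D^2v-\mu I)=-g$$
has a solution $v\in C^2(\T)$ for exactly one constant $\mu=\mu(g)\ge0$, see \cite{Ev,CC}. We claim that $\mu(g)/\|g\|_{L^p}$ is unbounded.

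Suppose not. We show that Lemma \ref{L1} then holds for $\alpha=0$ and this $p$. With $w$ as in its proof, $\cM^+(D^2w)\ge1-g$ in $\{w>0\}$, in the viscosity sense by semiconvexity. After enlarging $g$ we may take it smooth, and we may assume that $\|g\|_{L^p}$ is small. Then $\cM^+(D^2v)\le C\mu-g<1-g$, so $w-v$ has no maximum point in $\{w>0\}$. After adding a constant to $v$, we thus have $v\ge w$ and $\min v=0$. Since $\Delta v\le N\mu$, (\ref{green}) gives
$$\int w\le\int v\le C\mu\le C\|g\|_{L^p},$$
as required. Because $p>N/2$, Lemma \ref{point}, Proposition \ref{growth} and Corollary \ref{cor}(ii) follow for $\alpha=0$. This contradicts Proposition \ref{ctw}(c) and proves the claim.

By homogeneity there are therefore $v_n$ and $g_n$ with $\cM^+(D^2v_n-I)=-g_n$ and $\|g_n\|_{L^p(\T)}\to0$. Put
$$u_n=\frac1n+\frac{|x|^2}2-r_n^2v_n(x/r_n),$$
with $r_n$ so small that the last term has $C^1$ norm at most $1/n$. Then $\cM^-(D^2u_n)=g_n(x/r_n)$, and we conclude as in Case 2. \qed

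\begin{rema}
It is natural to expect that Theorem \ref{main} holds for all $p>p_0$ also when $0<\alpha<1/q$. We have not been able to prove or disprove this. The only loss in the proof is in (\ref{key}): in this range the weight $\ell$ grows faster than $|\nabla U|^{\alpha m}$, and the excess is absorbed by H\"older's inequality.
\end{rema}

\end{document}
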